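\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}

\begin{document}

\title[Capacitors in series]{Capacitors in series and the mass of critical area-normalized capacitors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Raulot's mass-capacity inequality for critical area-normalized capacitors, including its equality case. Two copies of the manifold are joined by an explicit neck. The positive mass theorem bounds the mass from below by the capacity of the resulting space, and Raulot's constant comes from the rule for capacitors in series. The spin assumption is not needed. A variant of the argument treats the pointwise boundary hypothesis without any isometric embedding.
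\end{abstract}

\subjclass{53C20, 53C24, 83C57}
\maketitle

\section{Statement of the results}\label{sec:intro}

Throughout, $(M^n,g)$, $n\geq 3$, is a smooth, connected, oriented Riemannian manifold with nonempty compact boundary $\Sigma$. As in \cite{Raulot}, it is asymptotically flat with one end. This means that its scalar curvature $R$ is integrable and that the complement of a compact set is identified with the exterior of a Euclidean ball, where
\[
g_{ij}=\delta_{ij}+O_2(r^{-\tau}),\qquad r=|x|,\quad \tau>\frac{n-2}{2}.
\]
Its ADM mass is
\[
m=\frac{1}{2(n-1)\omega_{n-1}}\lim_{r\to\infty}\sum_{i,j}\int_{|x|=r}(g_{ij,i}-g_{ii,j})\frac{x^j}{r},
\]
where $\omega_{n-1}$ is the area of the unit sphere. We write $\gamma$ for the metric of $\Sigma$, $S$ for the scalar curvature of $\gamma$, and $\nu$ for the unit normal pointing into $M$. The mean curvature $H=\operatorname{div}_\Sigma\nu$ is positive when $M$ is the exterior of a Euclidean ball. It is convenient to put
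\[
\eta:=\frac{n-2}{2(n-1)}\,H .
\]

A harmonic function which tends to $0$ at infinity is a constant multiple of $r^{2-n}$, up to an error $O_2(r^{2-n-\varepsilon})$ with $\varepsilon>0$ (see \cite[Appendix A]{Lee}). The one which equals $1$ on $\Sigma$ is the \emph{capacity potential} $\Phi$. Its leading coefficient is the \emph{capacity}
\begin{equation}\label{eq:cap}
\C=-\frac{1}{(n-2)\omega_{n-1}}\int_\Sigma\partial_\nu\Phi>0 .
\end{equation}
For minimal $\Sigma$ and $R\geq0$, Bray \cite{Bray} proved that $m\geq\C$ in dimension three. Hirsch and Miao \cite{HM} generalized this to all dimensions and to certain boundaries with $H>0$. Raulot \cite{Raulot} considered \emph{critical area-normalized capacitors}, defined by the condition
\begin{equation}\label{eq:critical}
\partial_\nu\Phi=-\Lambda\eta\quad\text{on }\Sigma
\end{equation}
for a constant $\Lambda$. If $H>0$, then $\Lambda>0$ by \eqref{eq:cap}.

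The model is the \emph{Schwarzschild exterior}
\[
\Big(\{x\in\R^n: r\geq r_0\},\ \big(1+\tfrac{m}{2}r^{2-n}\big)^{\frac{4}{n-2}}\delta\Big),\qquad \rho:=\tfrac m2 r_0^{2-n}>-1 .
\]
It has $H>0$ exactly when $\rho<1$. In that case it satisfies \eqref{eq:critical} and $S=\frac{n-2}{n-1}c_0H^2$, with
\begin{equation}\label{eq:model}
\C=(1+\rho)r_0^{n-2},\qquad \Lambda=\frac{2}{1-\rho},\qquad c_0=\Big(\frac{1+\rho}{1-\rho}\Big)^2 .
\end{equation}

Our purpose is to give a simple proof of the following result. For spin manifolds it is the main theorem of \cite{Raulot}.

\begin{theorem}\label{thm:main}
Let $(M^n,g)$ be a critical area-normalized capacitor with $R\geq0$, whose boundary is connected and has $H>0$. Suppose that
\begin{equation}\label{eq:uniform}
\min_\Sigma S\geq\frac{n-2}{n-1}\,c\,\max_\Sigma H^2
\end{equation}
for a constant $c>1$. Then
\begin{equation}\label{eq:main}
m\geq\frac{\C}{1+\frac{\Lambda}{c-1}} .
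\end{equation}
Equality holds if and only if $(M,g)$ is isometric to a Schwarzschild exterior and $c=c_0$.
\end{theorem}

The choice $c=c_0$ is implicit in the statement of \cite[Theorem 1]{Raulot} and explicit in its proof. It is necessary, since the right side of \eqref{eq:main} increases strictly with $c$.

The second theorem of \cite{Raulot} replaces \eqref{eq:uniform} by a pointwise condition, provided that $n=3$ or that $(\Sigma,\gamma)$ embeds isometrically in $\R^n$. A variant of our proof removes this proviso and improves the bound.

\begin{theorem}\label{thm:pointwise}
Theorem \ref{thm:main}, including its equality case, remains true if \eqref{eq:uniform} is weakened to
\begin{equation}\label{eq:pointwise}
S\geq\frac{n-2}{n-1}\,c\,H^2\quad\text{on }\Sigma .
\end{equation}
Moreover, with $\lambda:=\max\{\sqrt c,\Lambda-1\}$, one has
\begin{equation}\label{eq:better}
m\geq\frac{2\,\C}{1+\frac{\Lambda}{\lambda-1}}\geq\frac{\C}{1+\frac{\Lambda}{c-1}} .
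\end{equation}
\end{theorem}

The proof in \cite{Raulot} has two branches. For $\Lambda\geq1+\sqrt c$, it applies the inequality of Hirsch and Miao, which is itself derived from the positive mass theorem for metrics with a corner and a singular point. For smaller $\Lambda$, it combines Herzlich's positive mass theorem with Friedrich's estimate for the Dirac operator, and it treats equality with Killing spinors and the Heintze--Karcher inequality. The pointwise version also uses the solution of the Weyl problem. Of these tools we keep only the positive mass theorem underlying the first branch, recalled in Appendix \ref{app}. Theorem \ref{thm:main} then follows, for all $\Lambda$ at once, from an elementary lower bound for the energy of one harmonic function.

The building blocks of our argument are known. Doubling a manifold and closing one end conformally is the method of Bunting and Masood-ul-Alam \cite{BM} and of Bray \cite{Bray}. The regularity at the added point was studied in \cite{MMT,HM}. Schwarzschild necks were attached to photon spheres by Cederbaum and Galloway \cite{CG}, and McCormick and Miao \cite{MM} attached inner collars under a hypothesis of the form \eqref{eq:uniform} to prove a Penrose-like inequality. Raulot \cite[Appendix A]{Raulot} suggested a conical fill-in as a possible way around the spin assumption. Our contribution is the observation that the constant in \eqref{eq:main} is the series law for the neck and the two copies of $M$, together with the cylinder estimate \eqref{eq:Qbound} used for Theorem \ref{thm:pointwise}. There, curvature of the wrong sign is absorbed by a conformal change, in the manner of Schoen and Yau \cite{SY2}; see \cite{McC} for a recent use of that idea.

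\section{A rigidity result for static vacuums}

Before turning to the proofs, we record what Theorem \ref{thm:pointwise} gives for static metrics. The following corollary contains \cite[Theorems 3 and 4]{Raulot}, and it is deduced from the mass-capacity inequality in the same way.

\begin{corollary}
Suppose that $M$ carries a function $V\geq0$ with $\nabla^2V=V\operatorname{Ric}$, $\Delta V=0$ and $V\to1$ at infinity. Suppose that $\Sigma$ is connected and totally umbilical, that $V$ is constant on $\Sigma$, and that $H>0$ and $S=\frac{n-2}{n-1}cH^2$ for a constant $c>1$. Then $(M,g)$ is isometric to a Schwarzschild exterior of positive mass.
\end{corollary}

\begin{proof}
Let $\alpha=V|_\Sigma$, so that $1-V=(1-\alpha)\Phi$. The static equations give $R=0$, and the Gauss equation then gives $\operatorname{Ric}(\nu,\nu)=-(c-1)\eta H$. Since $0=\Delta V=\nabla^2V(\nu,\nu)+H\partial_\nu V$ on $\Sigma$, we obtain
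\[
-(1-\alpha)\,\partial_\nu\Phi=\alpha(c-1)\eta .
\]
As $\partial_\nu\Phi<0$, it follows that $0<\alpha<1$ and that \eqref{eq:critical} holds with $1+\frac{\Lambda}{c-1}=\frac1{1-\alpha}$. The classical expansion $V=1-mr^{2-n}+o(r^{2-n})$ \cite[pp.~199--200]{Lee} shows that $m=(1-\alpha)\C>0$. So equality holds in \eqref{eq:main}, and Theorem \ref{thm:pointwise} applies.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:pointwise}}

By \eqref{eq:model}, a Schwarzschild exterior with $0<\rho<1$ has $1+\frac{\Lambda}{c_0-1}=\frac{1+\rho}{2\rho}=\C/m$. It therefore gives equality in \eqref{eq:main} for $c=c_0$, and for no other $c$. It remains to prove the inequalities and to show that equality forces a Schwarzschild exterior.

Recall that multiplying a metric by $u^{4/(n-2)}$ changes scalar and mean curvatures into
\begin{equation}\label{eq:conformal}
u^{-\frac{n+2}{n-2}}\Big(Ru-\tfrac{4(n-1)}{n-2}\Delta u\Big)
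\quad\text{and}\quad
u^{-\frac{n}{n-2}}\Big(Hu+\tfrac{2(n-1)}{n-2}\partial_\nu u\Big).
\end{equation}
On a manifold with asymptotically flat ends, $\D$ denotes the space of functions $f\in L^{2n/(n-2)}$ with $\nabla f\in L^2$; no boundary condition is imposed. By the Sobolev inequality it is a Hilbert space for the norm $\|\nabla f\|_{L^2}$, and smooth functions with compact support are dense in it.

\subsection{Two lemmas}

Given $L>0$, attach copies $M_\pm$ of $M$ to the boundary components $\Sigma_\pm=\{\pm L\}\times\Sigma$ of $Z=[-L,L]\times\Sigma$, using normal collars. The result is
\[
W=M_-\cup Z\cup M_+ .
\]
A smooth function $w(t)>0$ with $w(\pm L)=1$ defines a continuous metric
\[
G=g\ \text{ on }M_\pm,\qquad G=w^{\frac4{n-2}}(dt^2+\gamma)\ \text{ on }Z .
\]
Along $\Sigma_\pm$, the normal $\nu$ points from $Z$ into $M_\pm$. A superscript $Z$ or $M$ indicates the side on which a quantity is computed. \emph{Piecewise smooth} means continuous on $W$ and smooth on each of the three closed pieces. We call a piecewise smooth metric \emph{admissible} if its scalar curvature is nonnegative on each piece and its mean curvatures satisfy $H^Z\geq H^M$ on $\Sigma_\pm$. Finally, we fix a smooth $\chi:W\to[0,1]$ equal to $1$ on $M_+$ and to $0$ on $M_-$.

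The first lemma is the conformal argument of \cite{BM,Bray}.

\begin{lemma}\label{lem:mass}
Let $u>0$ be piecewise smooth and harmonic on $M_\pm$, with limits $1$ and $0$ at the ends of $M_+$ and $M_-$. Write $u=1-Ar^{2-n}+o(r^{2-n})$ on $M_+$. If $\overline G=u^{4/(n-2)}G$ is admissible, then $m\geq2A$. If moreover $m=2A$ and $u$ is constant on $\Sigma_+$, then $(M,g)$ is isometric to a Schwarzschild exterior.
\end{lemma}

\begin{proof}
On $M_-$ we have $u=Br^{2-n}+O_2(r^{2-n-\varepsilon})$, where we may take $0<\varepsilon<\min\{\tau,1\}$. The maximum principle gives $u\geq(\min_{\Sigma_-}u)\Phi$ there, so $B>0$. In the coordinates $z=x/|x|^2$,
\[
\overline G_{ij}=B^{\frac4{n-2}}\delta_{ij}+O(|z|^\varepsilon),\qquad \partial\overline G_{ij}=O(|z|^{\varepsilon-1}).
\]
Thus $\overline G$ extends over $z=0$ as a $W^{1,q}$ metric for some $q>n$. The remaining end is asymptotically flat with mass $m-2A$, so Theorem \ref{thm:pmt} in the appendix gives $m\geq2A$.

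If $m=2A$, the same theorem provides an isometry $F$ of the completed space onto $\R^n$. Inside each piece, $F$ is smooth by the Myers--Steenrod theorem and $dF$ is parallel. Hence $F$ is smooth up to $\Sigma_+$ from both sides. Since $\overline G$ is conformal to a product on $Z$, the hypersurface $\Sigma_+$ is totally umbilical in $(Z,\overline G)$. So $F(\Sigma_+)$ is a round sphere, say centered at $0$, and $F$ identifies $(M_+,\overline G)$ with its exterior. There
\[
\Delta_{\overline G}\,u^{-1}=-u^{-\frac{2n}{n-2}}\Delta_g u=0,
\]
and $u^{-1}\to1$ at infinity. If $u$ is constant on the sphere, it follows that $u^{-1}-1$ is a multiple of $|x|^{2-n}$. Thus $g=(u^{-1})^{4/(n-2)}\delta$ is a Schwarzschild metric.
\end{proof}

The second lemma is Picone's identity combined with \eqref{eq:critical}.

\begin{lemma}\label{lem:trace}
Every $f\in\D(M)$ satisfies $\int_M|\nabla f|^2\geq\Lambda\int_\Sigma\eta f^2$, with equality only for multiples of $\Phi$.
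\end{lemma}

\begin{proof}
Since $\Phi$ is positive and harmonic,
\[
|\nabla f|^2=\operatorname{div}(f^2\nabla\log\Phi)+\Phi^2|\nabla(f/\Phi)|^2 .
\]
For smooth $f$ with compact support, integration gives
\[
\int_M|\nabla f|^2=\Lambda\int_\Sigma\eta f^2+\int_M\Phi^2|\nabla(f/\Phi)|^2 .
\]
By density and Fatou's lemma, this holds with $\geq$ for all $f\in\D(M)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Put $\eta_0=\max_\Sigma\eta$ and $k=\sqrt c\,\eta_0$, and define the neck by
\[
\tanh(kL)=\frac1{\sqrt c},\qquad w(t)=\frac{\cosh(kt)}{\cosh(kL)} .
\]
Then
\begin{equation}\label{eq:neck}
w''=k^2w,\qquad \pm w'(\pm L)=\eta_0,\qquad \int_{-L}^L\frac{dt}{w^2}=\frac{2}{(c-1)\eta_0}.
\end{equation}
Hypothesis \eqref{eq:uniform} says that $S\geq\frac{4(n-1)}{n-2}k^2$. By \eqref{eq:conformal}, the neck therefore has nonnegative scalar curvature, and $H^Z=\max_\Sigma H$. So $G$ is admissible.

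Let $u$ be the $G$-harmonic function on $W$ with limits $1$ and $0$ at the ends of $M_+$ and $M_-$, obtained by minimizing $\int_W|\nabla u|^2$ over $\chi+\D(W)$. It is positive by the maximum principle. By elliptic regularity at an interface \cite[Chapter 4]{McLean}, it is piecewise smooth with $\partial^Z_\nu u=\partial^M_\nu u$. By \eqref{eq:conformal} again, $u^{4/(n-2)}G$ is admissible. Lemma \ref{lem:mass} and an integration by parts give
\begin{equation}\label{eq:bray}
m\geq2A=\frac{2}{(n-2)\omega_{n-1}}\int_W|\nabla u|^2 .
\end{equation}

We bound the energy on each piece in terms of the functions $a=u(L,\cdot)$ and $b=u(-L,\cdot)$ on $\Sigma$. On the neck, the Cauchy--Schwarz inequality and \eqref{eq:neck} yield
\[
\int_Z|\nabla u|^2\geq\int_\Sigma\int_{-L}^Lw^2(\partial_tu)^2\,dt\geq\frac{c-1}{2}\int_\Sigma\eta\,(a-b)^2 .
\]
Apply Lemma \ref{lem:trace} to $1-u$ on $M_+$ and to $u$ on $M_-$, and add the three estimates:
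\begin{align*}
\int_W|\nabla u|^2&\geq\int_\Sigma\eta\Big(\Lambda(1-a)^2+\frac{c-1}{2}(a-b)^2+\Lambda b^2\Big)\\
&\geq\Big(\frac1\Lambda+\frac{2}{c-1}+\frac1\Lambda\Big)^{-1}\int_\Sigma\eta .
\end{align*}
The last step is the rule for capacitors in series, that is, the Cauchy--Schwarz inequality applied to $(1-a)+(a-b)+b=1$. By \eqref{eq:cap} and \eqref{eq:critical},
\begin{equation}\label{eq:flux}
\Lambda\int_\Sigma\eta=(n-2)\omega_{n-1}\,\C ,
\end{equation}
so \eqref{eq:main} follows from \eqref{eq:bray}.

If equality holds in \eqref{eq:main}, then $m=2A$, and $1-u$ gives equality in Lemma \ref{lem:trace} on $M_+$. Hence $u$ is constant on $\Sigma_+$, and Lemma \ref{lem:mass} shows that $(M,g)$ is a Schwarzschild exterior. \qed

\subsection{Proof of Theorem \ref{thm:pointwise}}

The second inequality in \eqref{eq:better} holds because
\begin{equation}\label{eq:algebra}
1+\frac{\Lambda}{\lambda-1}=1+\frac{\Lambda}{\lambda+1}+\frac{2\Lambda}{\lambda^2-1}\leq2\Big(1+\frac{\Lambda}{c-1}\Big),
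\end{equation}
with equality only if $\Lambda-1=\sqrt c$.

For the first, we take $w=1$, so that $Z$ is a product, and replace the energy by
\[
Q(f)=\int_W|\nabla f|^2+\int_Zc\,\eta^2f^2-\int_{\Sigma_+\cup\Sigma_-}\eta f^2 .
\]
To choose $L$, let $y$ solve $y'=c-y^2$ with $y(0)=\Lambda-1$. As $y(0)>-\sqrt c$, the solution exists on $[0,\infty)$ and tends to $\sqrt c$. Fix $\beta\in(1,\lambda)$. Taking $L$ large if $\lambda=\sqrt c$, and small otherwise, we get
\[
y(2L\eta)\geq\beta\quad\text{on }\Sigma .
\]
If $\Lambda-1=\sqrt c$, then $y$ is constant and we may also take $\beta=\lambda$.

On $Z$, the function $Y=\eta\,y\big((t+L)\eta\big)$ satisfies $\partial_tY=c\eta^2-Y^2$, so
\[
(\partial_tf)^2+c\,\eta^2f^2=\partial_t(Yf^2)+(\partial_tf-Yf)^2 .
\]
Let $f\in e\chi+\D(W)$ with $e\in\{0,1\}$, and put $a=f(L,\cdot)$. Integrate the last identity over $Z$ and apply Lemma \ref{lem:trace} on $M_\pm$. The terms on $\Sigma_-$ cancel because $Y=(\Lambda-1)\eta$ there. This leaves
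\begin{equation}\label{eq:Qbound}
Q(f)\geq\int_\Sigma\eta\big(\Lambda(e-a)^2+(\beta-1)a^2\big)+\int_Z(\partial_tf-Yf)^2 .
\end{equation}

Take first $e=0$. Then $Q(f)\geq0$. If $Q(f)=0$, then $a=0$ and $\partial_tf=Yf$, so $f=0$ on $Z$; hence $\int_W|\nabla f|^2=0$ and $f=0$. Thus $Q$ is positive definite on $\D(W)$. It differs from the square of the norm by a compact form, so it is coercive and attains its minimum over $\chi+\D(W)$ at some $u$. Since $Q(|u|)=Q(u)$, we may assume $u\geq0$. As before, $u$ is piecewise smooth with limits $1$ and $0$. It now satisfies
\[
\Delta u=0\ \text{ on }M_\pm,\qquad \Delta u=c\,\eta^2u\ \text{ on }Z,\qquad \partial^Z_\nu u=\partial_\nu^Mu+\eta u\ \text{ on }\Sigma_\pm .
\]
At a zero of $u$ on $\Sigma_\pm$ we would have $\partial^Z_\nu u\leq0\leq\partial^M_\nu u$, so both derivatives would vanish. The strong maximum principle and Hopf's lemma, applied in turn on $M_+$, $Z$ and $M_-$, therefore give $u>0$.

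Hypothesis \eqref{eq:pointwise} says that $S\geq\frac{4(n-1)}{n-2}c\eta^2$. By \eqref{eq:conformal}, the metric $u^{4/(n-2)}G$ is thus admissible, with equal mean curvatures on the two sides of $\Sigma_\pm$. So $m\geq2A$ by Lemma \ref{lem:mass}. Integration by parts and \eqref{eq:Qbound} with $e=1$ give
\[
(n-2)\omega_{n-1}A=Q(u)\geq\Big(\frac1\Lambda+\frac1{\beta-1}\Big)^{-1}\int_\Sigma\eta ,
\]
where equality forces $u=\Lambda/(\Lambda+\beta-1)$ on $\Sigma_+$. Using \eqref{eq:flux} and letting $\beta\to\lambda$, we obtain \eqref{eq:better}.

If equality holds in \eqref{eq:main}, then $\Lambda-1=\sqrt c$ by \eqref{eq:algebra}, so we may take $\beta=\lambda$. Then $m=2A$ and $u$ is constant on $\Sigma_+$, and Lemma \ref{lem:mass} completes the proof. \qed

\appendix

\section{The positive mass theorem for singular metrics}\label{app}

We have used the following known form of the positive mass theorem.

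\begin{theorem}\label{thm:pmt}
Let $N^n$ be a smooth, connected, oriented manifold without boundary, with a continuous metric $h$ which is asymptotically flat with one end. Let $\Gamma$ be a finite disjoint union of compact two-sided hypersurfaces without boundary, and let $p\notin\Gamma$. Assume that:
\begin{enumerate}
\item away from $\Gamma\cup\{p\}$, the metric is smooth with nonnegative scalar curvature;
\item it is smooth up to $\Gamma$ from both sides, and $H^-\geq H^+$, where both mean curvatures refer to the normal pointing from the side $-$ to the side $+$;
\item it is of class $W^{1,q}$ near $p$ for some $q>n$.
\end{enumerate}
Then the mass of $h$ is nonnegative, and it vanishes only if $(N,h)$ is isometric to $\R^n$ as a metric space.
\end{theorem}

Such a metric lies in $C^0\cap W^{1,q}_{\rm loc}$, and its scalar curvature is nonnegative as a distribution. Across $\Gamma$, this is shown in \cite[Section 5]{LL}. Near $p$, the distribution has the form $\operatorname{div}X+\varphi$ with $X\in L^q$ and $\varphi\in L^{q/2}$. Cutting off a test function in the ball $B_s(p)$ changes the pairing by $O\big(s^{-1}\int_{B_s}|X|\big)+o(1)$, which tends to $0$ with $s$. So the point contributes nothing.

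For spin $N$, Theorem \ref{thm:pmt} is therefore a case of the theorem of Lee and LeFloch \cite[Theorem 1.1]{LL}, proved by Witten's method \cite{Witten}. The manifold in Lemma \ref{lem:mass} is the double of $M$ with one point added, so it is spin whenever $M$ is. This case alone covers \cite[Theorem 1]{Raulot} and the three-dimensional part of \cite[Theorem 2]{Raulot}.

In general, Theorem \ref{thm:pmt} reduces to the smooth positive mass theorem by the smoothing methods of Miao \cite{Miao} and of McFeron and Sz\'ekelyhidi \cite{MS}. The reduction is given in \cite[Proposition 4.4]{HM} for one corner and one point, each smoothed in its own neighborhood. It is given in \cite[Theorem 1.5 and Remarks 1.6 and 1.8]{LLS} for general $C^0\cap W^{1,n}_{\rm loc}$ metrics which are smooth at infinity. For nonspin manifolds with $n\geq8$, our results thus rely on the higher-dimensional positive mass theorem \cite{SY3} (see also \cite{BW}), as do \cite{HM} and \cite[Theorem 2]{Raulot}.

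\end{document}
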